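\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Rational maps from products of curves]{Rational maps from products of curves:\\ a short proof of the Chen--Martin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
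We give a short proof of the theorem of Chen and Martin on low degree rational maps from a product of two curves to a surface with $p_g=0$. One linear identity, satisfied by the indicator function of a general fiber, replaces their case analysis. The same identity computes the degree of irrationality of a product of any number of curves of large genus whose gonal maps do not factor.
\end{abstract}

\maketitle

\section*{Introduction}

Chen and Martin \cite{CM23} have described the rational maps of low degree from a product of two curves of large genus to a surface with no holomorphic $2$-forms. The purpose of this note is to give a short proof of their main theorem. A \textit{gonal map} of a curve $C$ is a cover $f\colon C\to\P^1$ of the least possible degree $\gon(C)$. We regard $f$ as a rational function, and say that it \textit{does not factor} if no field lies strictly between $\C(f)$ and $\C(C)$.

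The main application concerns the \textit{degree of irrationality} $\irr(X)$, the least degree of a dominant rational map $X\dashrightarrow\P^{\dim X}$; see \cite{BDELU17} and the survey \cite{CM25}. Taking a gonal map on each factor shows that
\[ \irr(C_1\times\cdots\times C_n)\ \leq\ \gon(C_1)\cdots\gon(C_n). \]
Equality holds for two hyperelliptic curves of genus at least $2$ \cite[Theorem A]{CM23}, and for one such curve and an elliptic curve \cite{LZ26}. It fails for two elliptic curves \cite{HJY26,Lee26}. The analogous problem for symmetric squares is treated by Bastianelli \cite{Bas12} and by Izadi, Martin, and Zhang \cite{IMZ26}.

We first reprove \cite[Theorem B]{CM23}.

\begin{Lthm}[Chen--Martin]\label{thm:two}
For $i=1,2$, let $f_i\colon C_i\to\P^1$ be a gonal map of degree $a_i$ which does not factor. Let $S$ be a surface with $p_g(S)=0$, and let $\varphi\colon C_1\times C_2\dashrightarrow S$ be a dominant rational map whose degree $k$ satisfies $g(C_i)>(a_i-1)(k-1)$ for $i=1,2$.
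\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $\varphi$ factors through $f_1\times\id_{C_2}$ or through $\id_{C_1}\times f_2$.
\item If also $q(S)=0$, then $k\geq a_1a_2$ and $\irr(C_1\times C_2)=a_1a_2$.
\end{enumerate}
\end{Lthm}

\noindent The hypothesis in \cite{CM23} is $g(C_i)>(a_i-1)(\max\{k,a_i\}-1)$, which implies the one above.

The proof comes down to showing that the indicator function of a general fiber $F$ of $\varphi$ satisfies
\begin{equation}\label{eq:square}
\one_F(p_1,p_2)+\one_F(p_1',p_2')\ =\ \one_F(p_1',p_2)+\one_F(p_1,p_2') \tag{$*$}
\end{equation}
whenever $(p_1,p_2)\in F$ and $f_i(p_i')=f_i(p_i)$. If $\varphi$ factored through neither map, we could choose $p_1'$ and $p_2'$ so that the right side is zero, while the left side is at least $1$.

The tools are those of Chen and Martin, whose proof is the only earlier one we know. They use the Castelnuovo--Severi inequality to construct $1$-forms vanishing on all but two points of a union of gonal fibers \cite[Lemma 1.7]{CM23}. Following a suggestion of Lazarsfeld, they trace $2$-forms to $S$, and in this way they study how $F$ meets squares $\{p_1,p_1'\}\times\{p_2,p_2'\}$. From the trace they retain only the Cayley--Bacharach condition: a $2$-form cannot be nonzero at exactly one point of $F$. This leads to three cases, the last of which requires a classification of the possible configurations and a separate argument against ``checkered'' ones. The new point here is that the trace can be computed exactly. Once the $1$-forms are normalized against $df_i$, all the corners of a square which lie in $F$ contribute the same covector, up to known signs. This gives \eqref{eq:square} directly.

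The computation works for any number of factors, and it extends part (ii) to $n$ curves. An extension of the theorem to this setting was asked for in \cite[Problem 3.1]{CM23}.

\begin{Lthm}\label{thm:many}
For $1\leq i\leq n$, let $f_i\colon C_i\to\P^1$ be a gonal map of degree $a_i$ which does not factor. Let $Y$ be an $n$-fold with $h^{r,0}(Y)=0$ for all $r\geq1$, and let $\varphi\colon C_1\times\cdots\times C_n\dashrightarrow Y$ be a dominant rational map of degree $k$. If $g(C_i)>(a_i-1)(k-1)$ for all $i$, then $a_1\cdots a_n$ divides $k$. Consequently,
\[ \irr(C_1\times\cdots\times C_n)=a_1\cdots a_n \]
whenever $g(C_i)>(a_i-1)(a_1\cdots a_n-2)$ for all $i$.
\end{Lthm}

\noindent For example, any product of $n\geq 2$ hyperelliptic curves of genus at least $2^n-1$ has degree of irrationality $2^n$. This answers \cite[Question 4.2]{CM25} in that range.

\subsection*{Outline} Section 1 recalls three classical results and derives an interpolation lemma on a single curve. Section 2 contains the trace computation and both proofs, and Section 3 raises two questions. All curves, surfaces, and $n$-folds are smooth, connected, and projective over $\C$.

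\section{Background}

\subsection{Classical results}\label{sec:classical} We will use the following facts.

\smallskip
\noindent\textit{The Castelnuovo--Severi inequality} \cite[VIII, Ex.~C-1]{ACGH85}. If $f$ and $h$ are nonconstant rational functions on a curve $C$ and $\C(C)=\C(f,h)$, then $g(C)\leq(\deg f-1)(\deg h-1)$.

\smallskip
\noindent\textit{The Mittag-Leffler criterion} \cite[Theorem 18.2]{For81}. Let $A\subseteq C$ be finite. For $x\in A$, let $z_x$ be a local coordinate centered at $x$ and let $c(x)\in\C$. There is a rational function which is regular off $A$ and has principal part $c(x)/z_x$ at each $x\in A$ if and only if
\[ \sum_{x\in A}c(x)\,\frac{\omega}{dz_x}(x)=0\qquad\text{for all }\omega\in H^0(C,\Omega^1). \]

\smallskip
\noindent\textit{The trace map} \cite{Mum69,Gri76}. Let $\varphi\colon X\dashrightarrow Y$ be a dominant rational map of degree $k$ between $n$-folds, and let $\eta$ be a holomorphic $r$-form on $X$. There is a holomorphic $r$-form $\Tr_\varphi(\eta)$ on $Y$ which equals $\sum_{j}\sigma_j^*\eta$ wherever $\varphi$ has $k$ distinct local inverses $\sigma_1,\ldots,\sigma_k$.

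\subsection{One-forms with prescribed values} We write $\delta_p$ for the function on a curve which equals $1$ at $p$ and $0$ elsewhere.

\begin{lemma}\label{lem:forms}
Let $f\colon C\to\P^1$ be a map of degree $a$ which does not factor, and assume that $g(C)>(a-1)(k-1)$. Let $A\subseteq C$ be a set of at most $k$ points, none of which is a pole or a ramification point of $f$. If $p\in A$ and $p'\in C$ satisfy $f(p')=f(p)$, then there is a form $\omega\in H^0(C,\Omega^1)$ with
\[ \frac{\omega}{df}(x)=\delta_p(x)-\delta_{p'}(x)\qquad\text{for all }x\in A. \]
\end{lemma}

\begin{proof}
Let $c\colon C\to\C$ be any function supported on $A$ such that $\sum_{x\in A}c(x)\frac{\omega}{df}(x)=0$ for all $\omega\in H^0(C,\Omega^1)$. By duality in the vector space $\C^A$, it suffices to show that every such $c$ also annihilates $\delta_p-\delta_{p'}$, that is, $c(p)=c(p')$.

The Mittag-Leffler criterion gives a rational function $h$, regular off $A$, with principal part $c(x)/(f-f(x))$ at each $x\in A$. It has at most $k$ poles, all simple. If $h\notin\C(f)$, then $\C(f,h)=\C(C)$ because $f$ does not factor, and Castelnuovo--Severi gives $g(C)\leq(a-1)(k-1)$, contrary to assumption. So $h\in\C(f)$. The function $(f-f(p))\,h$ therefore takes the same value at $p$ and at $p'$. These values are $c(p)$ and $c(p')$, whether or not $p'$ lies in $A$.
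\end{proof}

\section{Proofs of Theorems \ref{thm:two} and \ref{thm:many}}

\subsection{The trace identity}
Let $\varphi\colon X=C_1\times\cdots\times C_n\dashrightarrow Y$ be a dominant rational map of degree $k$ to an $n$-fold. Assume that each $f_i\colon C_i\to\P^1$ has degree $a_i$ and does not factor, and that $g(C_i)>(a_i-1)(k-1)$. Write $x_i=\pr_i(x)$ and $t_i=f_i\circ\pr_i$. For Theorem~\ref{thm:two}, take $n=2$ and $Y=S$.

Choose a small ball $B\subseteq Y$ around a general point. Over $B$, the map $\varphi$ has local inverses $\sigma_1,\ldots,\sigma_k$ with disjoint images, and on these images each $t_i$ avoids $\infty$ and the branch values of $f_i$. Two distinct holomorphic functions on $B$ agree only on a proper analytic subset. Hence every $s$ outside a proper analytic subset of $B$ satisfies, for all $i,j,l$,
\begin{equation}\label{eq:general}
t_i(\sigma_j(s))=t_i(\sigma_l(s))\quad\Longrightarrow\quad t_i\circ\sigma_j=t_i\circ\sigma_l\ \text{ on }B.
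\end{equation}
By a \textit{general fiber} we mean the set $F=\{\sigma_1(s),\ldots,\sigma_k(s)\}$ for such an $s$. We may also require $F$ to avoid any given proper Zariski closed subset of $X$.

\begin{proposition}\label{prop:trace}
Let $F$ be a general fiber, and let $I\subseteq\{1,\ldots,n\}$ be a nonempty set with $h^{|I|,0}(Y)=0$. For $i\in I$, let $p_i\in\pr_i(F)$ and $p_i'\in C_i$ satisfy $f_i(p_i')=f_i(p_i)$. Then
\[ \sum_{x\in F}\ \prod_{i\in I}\bigl(\delta_{p_i}(x_i)-\delta_{p_i'}(x_i)\bigr)\ =\ 0. \]
\end{proposition}

\begin{proof}
Denote the product by $e(x)$. For $i\in I$, let $\omega_i$ be the form given by Lemma~\ref{lem:forms} for the set $\pr_i(F)$ and the points $p_i,p_i'$. At each $x\in F$, the holomorphic form $\eta=\bigwedge_{i\in I}\pr_i^*\omega_i$ equals $e(x)\bigwedge_{i\in I}dt_i$. Its trace vanishes because $h^{|I|,0}(Y)=0$, so
\[ 0\ =\ \Tr_\varphi(\eta)_s\ =\ \sum_{j=1}^k e(\sigma_j(s))\,\theta_j,\qquad\text{where }\ \theta_j=\bigwedge_{i\in I}d(t_i\circ\sigma_j)_s. \]
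Each $\theta_j$ is nonzero, since $t_1\circ\sigma_j,\ldots,t_n\circ\sigma_j$ are local coordinates at $s$. If $e(\sigma_j(s))\neq0$, then $t_i(\sigma_j(s))=f_i(p_i)$ for all $i\in I$. By \eqref{eq:general}, $\theta_j$ is therefore the same for all such $j$. It follows that $\sum_j e(\sigma_j(s))=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}
(i) Since $p_g(S)=0$, Proposition~\ref{prop:trace} applies with $I=\{1,2\}$. Expanding the product gives \eqref{eq:square}.

Suppose that $\varphi$ factors through neither $f_1\times\id_{C_2}$ nor $\id_{C_1}\times f_2$. If $\pi$ is either of these maps, then $\varphi$ is nonconstant on a general fiber of $\pi$. Indeed, some function in $\varphi^*\C(S)$ is not a pullback under $\pi$, so at a general point it differs from its average over the fiber of $\pi$. Thus, for a point $(p_1,p_2)$ of a general fiber $F$, there are points $p_i'\in C_i$ with $f_i(p_i')=f_i(p_i)$ such that
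\[ (p_1',p_2)\notin F\qquad\text{and}\qquad(p_1,p_2')\notin F. \]
The right side of \eqref{eq:square} is then $0$ and the left side is at least $1$, a contradiction.

(ii) By (i) and symmetry, we may assume that $\varphi$ factors through $f_1\times\id_{C_2}$. Take a general fiber $F$ and a point $p_2\in\pr_2(F)$. Then at least $a_1$ points of $F$ lie over $p_2$. Since $q(S)=0$, Proposition~\ref{prop:trace} applies with $I=\{2\}$. It says that equally many points of $F$ lie over each of the $a_2$ points of $f_2^{-1}(f_2(p_2))$. Hence $k\geq a_1a_2$.

Finally, the map $f_1\times f_2$ shows that $\irr(C_1\times C_2)\leq a_1a_2\leq k$. A dominant rational map to $\P^2$ of minimal degree therefore satisfies the genus hypothesis as well, and by what we have just proved its degree is at least $a_1a_2$. \qed

\subsection{Proof of Theorem~\ref{thm:many}}
We use the standard device of expanding an indicator function into a constant and terms of mean zero. Let $F$ be a general fiber. In each fiber of $f_i$ which meets $\pr_i(F)$, mark one point of $\pr_i(F)$, and set
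\[ u_i=\sum_{p\text{ marked}}\ \ \sum_{p'\in f_i^{-1}(f_i(p))}(\delta_p-\delta_{p'}). \]
These fibers have $a_i$ points each. So on $\pr_i(F)$ the function $1+u_i$ equals $a_i$ at the marked points and $0$ at the others. If $N$ is the number of points of $F$ all of whose coordinates are marked, then
\[ a_1\cdots a_n\,N\ =\ \sum_{x\in F}\prod_{i=1}^n\bigl(1+u_i(x_i)\bigr)\ =\ k+\sum_{I\neq\emptyset}\ \sum_{x\in F}\ \prod_{i\in I}u_i(x_i)\ =\ k. \]
The last equality follows by expanding each $u_i$ and applying Proposition~\ref{prop:trace}. Thus $a_1\cdots a_n$ divides $k$.

Now suppose that $g(C_i)>(a_i-1)(a_1\cdots a_n-2)$ for all $i$. A dominant rational map to $\P^n$ of degree $k<a_1\cdots a_n$ would satisfy the genus hypothesis, contradicting the divisibility just proved. The degree $a_1\cdots a_n$ is attained by $f_1\times\cdots\times f_n$. \qed

\section{Further questions}

Part (i) of Theorem~\ref{thm:two} uses only forms of top degree, and these do not suffice for three curves. Let $C_1,C_2,C_3$ be hyperelliptic of genus at least $2$, and let $\iota$ act on their product by the hyperelliptic involution on every factor. Then $\iota$ acts by $-1$ on holomorphic $3$-forms, so a resolution $Y$ of the quotient has $h^{3,0}(Y)=0$. The degree $2$ map to $Y$ is not invariant under the involution of any single factor. However, this $Y$ carries nonzero $2$-forms.

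\begin{question}
Under the hypotheses of Theorem~\ref{thm:many}, must $\varphi$ factor through one of the maps $\id\times\cdots\times f_i\times\cdots\times\id$?
\end{question}

The genus bound enters only through Lemma~\ref{lem:forms}, and it is not always needed to compute the degree of irrationality. For two hyperelliptic curves Theorem~\ref{thm:many} requires genus at least $3$, while the separate argument of \cite[Theorem A]{CM23} also covers genus $2$.

\begin{question}
Is there a constant $g_0$, independent of $n$, such that every product of $n$ hyperelliptic curves of genus at least $g_0$ has degree of irrationality $2^n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACGH85}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{Bas12}
F.~Bastianelli, \emph{On symmetric products of curves}, Trans. Amer. Math. Soc. 364 (2012), 2493--2519.

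\bibitem{BDELU17}
F.~Bastianelli, P.~De~Poi, L.~Ein, R.~Lazarsfeld, and B.~Ullery, \emph{Measures of irrationality for hypersurfaces of large degree}, Compos. Math. 153 (2017), 2368--2393.

\bibitem{CM23}
N.~Chen and O.~Martin, \emph{Rational maps from products of curves to surfaces with $p_g=q=0$}, Math. Z. 304 (2023). Lemma and problem numbers refer to arXiv:2111.08194.

\bibitem{CM25}
N.~Chen and O.~Martin, \emph{A primer on measures of irrationality}, arXiv:2509.03783.

\bibitem{For81}
O.~Forster, \emph{Lectures on Riemann surfaces}, Grad. Texts in Math. 81, Springer, 1981.

\bibitem{Gri76}
P.~A. Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. 35 (1976), 321--390.

\bibitem{HJY26}
S.~Huang, Z.~Jiang, and X.~Yang, \emph{Degree of irrationality of abelian surfaces}, arXiv:2609.02169.

\bibitem{IMZ26}
E.~Izadi, O.~Martin, and J.~Zhang, \emph{On some birational invariants of symmetric squares of curves}, arXiv:2612.00298.

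\bibitem{Lee26}
Y.~Lee, \emph{Degree of irrationality of a product of two elliptic curves}, arXiv:2608.22178.

\bibitem{LZ26}
Y.~Lee and D.-Q. Zhang, \emph{Degree of irrationality of properly elliptic surfaces}, arXiv:2608.27895.

\bibitem{Mum69}
D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\end{thebibliography}

\end{document}
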